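\documentclass[a4paper]{article}
\usepackage{amssymb,amsmath,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\E}{\mathbb{E}}
\newcommand{\err}{\operatorname{err}}
\newcommand{\clip}{\operatorname{clip}}

\begin{document}

\title{Cryptanalysis of the feedback inversion cryptosystem:\\
how many bits a key can protect}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Ciphertext-only attacks on the cryptosystem based on chaotic oscillators and
feedback inversion are proved for arbitrary smooth oscillators and signal
generators. Without noise, the plaintext is recovered with no key search. In
white noise of any intensity, the number of plaintext bits that a key of $K$
bits can protect is shown to be proportional to $K$, however long the
message. Its dependence on the noise, the smoothness and the run length is
determined up to a constant factor. A polynomial-time attack is also given
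for generators made of any number of secret sinusoids.
\end{abstract}

\section{Introduction}

Many analog cryptosystems rely on chaos to hide a message, and most have been
attacked with success \cite{survey}. The one proposed by Shahruz, Pradeep and
Gurumoorthy \cite{SPG} works as follows. The plaintext is a train of $n$
pulses. Taking their width as the unit of time, we write
$p(t)=p_i\in\{0,1\}$ for $i-1<t<i$. The sender adds a secret signal $w_1$,
drives a secret oscillator $N$ with the sum, and adds a second secret signal
$w_2$ to the output. We consider oscillators of any order $r\ge1$, so that
the ciphertext $c$ is given by
\begin{equation}\label{eq:system}
x^{(r)}=F(t,x,\dots,x^{(r-1)})+p+w_1,\qquad c=x+w_2 .
\end{equation}
The receiver removes $w_2$, inverts $N$ approximately with a feedback loop,
removes $w_1$, and then filters and quantizes. The basic example is Duffing's
oscillator,
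\begin{equation}\label{eq:duffing}
\ddot x+\delta\dot x-\alpha x+\beta x^3=p+w_1 .
\end{equation}

\'Alvarez, Hern\'andez, Montoya and Mu\~noz \cite{AHMM} broke this example
for $w_1=A\cos\omega t$ and $w_2=0$. They read $\omega$ from the spectrum and
tried 114 receivers, and they supported the attack with a noiseless
simulation. We know of no other attack on this system. For other chaotic
schemes, keys have been computed from derivatives of the ciphertext
\cite{VA} or from known plaintext \cite{AMB}, and messages have been
extracted with wavelets \cite{HXHL} or by detecting switching events
\cite{SF}. Blind identification with piecewise constant inputs has been
studied for linear models \cite{ORDS}. To our knowledge, none of these works
bounds the number of errors of an attacker when the oscillator and both
generators are arbitrary and the channel is noisy. That case matters because
a designer may hope that noise will stop the attacker while the key holder
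still decrypts.

Our main result measures how far this hope is justified. Let the noise have
intensity $\sigma^2$, let $|c^{(r+\ell)}|\le M$ inside the pulses, and let
the plaintext have no run of more than $R$ equal bits. If the key has $K$
bits and the legitimate digital receiver makes $E_0$ errors on average, there
is an attack whose expected number of errors is
\begin{equation}\label{eq:main}
O\bigl(R\,E_0+R\,K\sigma^2M^{(2r+1)/\ell}\bigr).
\end{equation}
The implied constant depends only on $r$ and $\ell$, and $n$ does not appear.
The second term is optimal. The first can be lowered to $(1+\varepsilon)E_0$
at the price of a larger coefficient of $K$. No such bound holds for general
ciphers: a single key bit that complements the whole message forces $n/2$
errors on average (see \cite{SC} for distortion as a measure of secrecy).

Several tools are borrowed. We estimate jumps of a derivative with one-sided
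kernels, as in \cite{Muller}, and select among candidates by the usual
arguments of Gaussian model selection \cite{BM}. Ranking estimators without
clean data is the idea behind universal denoising \cite{DUDE} and
self-supervised denoising \cite{BR}. Learning from noisy labels through
unbiased estimates comes from \cite{NDRT}, and the $\ell_1$ constraint on
sinusoids from \cite{BTR}. What is new is that the ciphertext of
\eqref{eq:system} supplies such labels itself, together with the resulting
bounds and their optimality.

Section~\ref{sec:attacks} treats the noiseless ciphertext, and
Section~\ref{sec:practical} treats transmission through a noisy channel.

\section{Attacks on the cryptosystem}\label{sec:attacks}

This section isolates the weakness used by all the attacks. Put
$s_i=p_{i+1}-p_i\in\{0,\pm1\}$ for $1\le i<n$, and call $i$ an \emph{edge} if
$s_i\ne0$. Suppose that $F$ and $w_1$ are continuous and that $w_2$ is of
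class $C^r$. Then $p$ is the only discontinuous term on the right of
\eqref{eq:system}, so
\begin{equation}\label{eq:jump}
c^{(r)}(i+)-c^{(r)}(i-)=s_i .
\end{equation}
The key does not enter this identity.

Fix an integer $\ell\ge1$. We say that $c$ is \emph{$M$-regular} if it
satisfies \eqref{eq:jump} and, on each closed pulse, it is of class
$C^{r+\ell}$ with $|c^{(r+\ell)}|\le M$. Chaos is no obstacle to this
property.

\begin{lemma}\label{lem:regular}
Consider \eqref{eq:duffing} with $\delta,\beta>0$, and let $w_1,w_2$ be
finite sums of sinusoids. For each $\ell$ there is an $M$, independent of $n$
and of the plaintext, such that $c$ is $M$-regular with $r=2$ and $|c|\le M$.
The same holds for \eqref{eq:system} whenever $F$ is a polynomial in
$x,\dots,x^{(r-1)}$ and the state stays uniformly bounded.
\end{lemma}

\begin{proof}
Let $u=p+w_1$, which is bounded. The function
\[
\mathcal E=\tfrac12\dot x^2+\tfrac14\beta x^4-\tfrac12\alpha x^2
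+\tfrac12\delta x\dot x+\tfrac14\delta^2x^2
\]
tends to infinity with $(x,\dot x)$. Along \eqref{eq:duffing},
\[
\dot{\mathcal E}=-\tfrac12\delta\dot x^2+\tfrac12\delta(\alpha x^2-\beta x^4)
+u\,(\dot x+\tfrac12\delta x),
\]
which is negative outside a fixed compact set. Hence the state is bounded.
Inside a pulse, repeated differentiation of the equation expresses every
derivative of $x$ as a polynomial in the state, $p_i$ and the derivatives of
$w_1$. All of these are bounded.
\end{proof}

Four samples around each pulse boundary are now enough to read the message.

\begin{theorem}\label{thm:noiseless}
Let $r=2$, $\ell=1$, and let $c$ be $M$-regular with $M\ge1/3$. Put
$h=1/(6M)$. If the values of $c$ are known with an error smaller than
$1/(1296M^2)$, then $s_i$ is the integer nearest to
\[
h^{-2}\bigl[c(i+2h)-2c(i+h)+2c(i-h)-c(i-2h)\bigr].
\]
Thus every nonconstant plaintext is recovered in $O(n)$ operations.
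\end{theorem}

\begin{proof}
The expression is the second difference quotient to the right of $i$ minus
the one to the left. Each quotient is an average of $\ddot c$ over points at
mean distance $h$ from $i$, so it is within $Mh=1/6$ of $\ddot c(i\pm)$. The
errors in the samples contribute less than $6h^{-2}/(1296M^2)=1/6$. The total
is below $1/2$. Finally, the $s_i$ determine $p$ as soon as one of them is
nonzero.
\end{proof}

In the setting of \cite{AHMM}, where $w_2=0$, the exact ciphertext also gives
the exact key. Take an edge at which $c\dot c\neq0$. Let $J_k$ be the jump of
$c^{(k)}$ there, and put $\Gamma=3\beta c^2-\alpha$. Differentiating
\eqref{eq:duffing} one, two and three times and taking jumps, we obtain
\[
J_3+\delta J_2=0,\qquad J_4+\delta J_3+\Gamma J_2=0,\qquad
J_5+\delta J_4+\Gamma J_3+18\beta c\dot c\,J_2=0 .
\]
Since $J_2=\pm1$, these equations give $\delta$, $\Gamma$ and $\beta$ in
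turn, and hence $\alpha$. Equation \eqref{eq:duffing} then gives $w_1$. No
trial receiver is needed.

\section{Attacks on a practical implementation}\label{sec:practical}

We now add noise of arbitrary intensity, so that single edges can no longer
be detected. The received signal is
\[
dY=c(t)\,dt+\sigma\,dW(t),\qquad 0\le t\le n,
\]
where $W$ is a standard Brownian motion. The legitimate user takes $q\ge2$
integrate-and-dump samples per pulse,
\[
y_j=q\,\bigl[Y(j/q)-Y((j-1)/q)\bigr],\qquad 1\le j\le qn .
\]
A \emph{digital receiver} is any measurable map from $(y_j)$ to $\{0,1\}^n$.
Its memory and complexity are unrestricted. A numerical implementation of the
feedback inverter is one example, and maximum likelihood decoding of the
whole sample sequence is another.

The attacker observes $Y$ and knows the pulse boundaries and the public
constants, such as $r,\ell,M,q,\sigma$. We write $\err(v)$ for the number of
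positions where $v$ and $p$ differ. The expected numbers of errors of the
legitimate receiver and of the attacker are $E_0$ and $E_A$. In the upper
bounds, the plaintext and the key are arbitrary and fixed. Throughout,
\[
\gamma=(2r+1)/\ell,
\]
and we assume $M\ge q^\ell$, which can be arranged by enlarging $M$.

\subsection{Measurement of the edges}

The jumps \eqref{eq:jump} can be measured in a part of the signal that the
sampler discards. The measurements may be very noisy, but their noise is
independent of everything a digital receiver does.

\begin{lemma}\label{lem:edges}
There is a constant $a=a(r,\ell)$ with the following property. For
$0<\eta\le1/8$ there are linear functionals $e_1,\dots,e_{n-1}$ of $Y$ such
that, for every $M$-regular ciphertext,
\[
e_i=s_i+\rho_i+\sqrt V\,\xi_i,\qquad |\rho_i|\le\eta,\qquad
V=a\sigma^2(M/\eta)^\gamma .
\]
Here the $\rho_i$ are deterministic, and the $\xi_i$ are standard Gaussian
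variables, independent of each other and of the samples $(y_j)$.
\end{lemma}

\begin{proof}
Let $\psi$ be the polynomial of degree less than $r+\ell$ such that, for
$0\le j<r+\ell$, the integral $\int_0^1\psi(t)t^j\,dt$ equals $r!$ if $j=r$
and $0$ otherwise. It exists because the Gram matrix of the monomials is
invertible. With norms taken on $[0,1]$, put
\[
a_0=\max\{1,\,2\|\psi\|_1/(r+\ell)!\},\qquad
h=\bigl(\eta/(a_0M)\bigr)^{1/\ell}\le 1/q,
\]
and define
\[
e_i=h^{-r-1}\left[\int_i^{i+h}\psi\Bigl(\frac{t-i}h\Bigr)dY
-(-1)^r\int_{i-h}^{i}\psi\Bigl(\frac{i-t}h\Bigr)dY\right].
\]
By Taylor's formula on each side of $i$, the mean of $e_i$ differs from
$c^{(r)}(i+)-c^{(r)}(i-)$ by at most
$2\|\psi\|_1Mh^\ell/(r+\ell)!\le\eta$. Its variance is
$2\sigma^2\|\psi\|_2^2h^{-2r-1}$, which is $V$ for
$a=2\|\psi\|_2^2a_0^\gamma$.

The intervals $(i-h,i+h)$ are disjoint. Each half of such an interval lies in
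a single sampling cell, and $\int_0^1\psi=0$. Hence the $e_i$ are
uncorrelated with each other and with every $y_j$. Being jointly Gaussian,
they are independent.
\end{proof}

\subsection{Protection given by the key}

Suppose that there are at most $2^K$ keys, and that key $k$ specifies a
digital receiver with output $v^k$. Let $D$ be the difference operator,
$(Dv)_i=v_{i+1}-v_i$. The attacker computes $e$ with $\eta=1/8$ and outputs
the candidate $v^k$ that minimizes the Euclidean norm $\|e-Dv^k\|$.

\begin{theorem}\label{thm:upper}
Let the ciphertext be $M$-regular, and let the plaintext have no run longer
than $R<n$. For every $\sigma>0$, this attack satisfies
\[
E_A\le R\,(12E_0+23\,VK),\qquad V=a\sigma^2(8M)^\gamma .
\]
\end{theorem}

\begin{proof}
Denote the true key by $0$ and the selected key by $*$. Put
\[
Q_k=\|Dv^k-s\|^2,\qquad \Delta_k=Dv^k-Dv^0 .
\]
Expanding $\|e-Dv^*\|^2\le\|e-Dv^0\|^2$ gives
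\begin{equation}\label{eq:basic}
Q_*-Q_0\le2\langle\rho,\Delta_*\rangle+2\sqrt V\langle\xi,\Delta_*\rangle .
\end{equation}
The vectors $Dv^k-s$ have integer entries, so $\|\Delta_k\|_1\le Q_k+Q_0$.
The first term on the right of \eqref{eq:basic} is therefore at most
$(Q_*+Q_0)/4$. For the second, set
\[
Z=\max_k\Bigl(2\sqrt V\langle\xi,\Delta_k\rangle-\tfrac18\|\Delta_k\|^2\Bigr).
\]
Since $\|\Delta_k\|^2\le2(Q_k+Q_0)$, that term is at most $Z+(Q_*+Q_0)/4$. It
follows that $Q_*\le3Q_0+2Z$.

Condition on the samples. This fixes every $\Delta_k$ and, by
Lemma~\ref{lem:edges}, leaves the law of $\xi$ unchanged. Each quantity $X$
in the maximum then satisfies $\E e^{X/(16V)}=1$. Hence
$\E e^{Z/(16V)}\le2^K$, and Jensen's inequality gives $\E Z\le16VK\ln2$. Also
$Q_0=\|D(v^0-p)\|^2\le4\err(v^0)$. Consequently
\[
\E Q_*\le12E_0+23VK .
\]

It remains to pass from edges to bits. Let $u=v^*-p$, and divide the wrong
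positions into maximal intervals on which $u$ is constant. The value of $u$
on such an interval determines the value of $p$, so its length is at most
$R$. As $R<n$, the interval borders an index where $Du\ne0$. An index that
borders one interval contributes $1$ to $Q_*=\|Du\|^2$, and an index that
borders two contributes $4$. There are thus at most $Q_*$ intervals, and
$\err(v^*)\le RQ_*$.
\end{proof}

In particular, if the legitimate receiver makes a bounded number of errors,
so does the attacker, whatever the length of the message. Some condition on
the runs is unavoidable, since the all-one plaintext with generator $w_1$
gives the same ciphertext as the all-zero plaintext with generator $w_1+1$.

\subsection{Optimality of the bound}

The product $RK\sigma^2M^\gamma$ cannot be reduced by more than a constant
factor, even if the attacker has unlimited computing power and uses all of
$Y$.

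\begin{theorem}\label{thm:lower}
There are positive constants $c_1,c_2,M_0$, depending only on $r$ and $\ell$,
such that the following holds. Let
\[
R\ge2,\quad K\ge1,\quad M\ge M_0,\quad \sigma^2M^\gamma\ge M_0,\quad
n\ge RK\sigma^2M^\gamma ,
\]
with $R$ and $K$ integers. There is a system \eqref{eq:system} with $2^K$
keys, infinitely differentiable generators, $M$-regular ciphertexts and
digital receivers with $q=r+1$, and there is a random plaintext with no run
longer than $R$, for which
\[
E_0\le K\sigma^2e^{-c_2RM^\gamma}
\qquad\text{and}\qquad
E_A\ge c_1RK\sigma^2M^\gamma\quad\text{for every attack.}
\]
The expectations include the plaintext and an independent uniform key.
\end{theorem}

\begin{proof}
Below, $a_1,a_2,a_3$ depend only on $r$ and $\ell$. We take $w_2=0$ and the
linear oscillator $N$ defined by $(d/dt+1)^rx=u$, initially at rest.

\emph{Smoothed pulses.} Let $G$ be the step response of $N$. It vanishes for
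$t<0$ and satisfies $0\le G(t)\le t^r/r!$ for $t\ge0$. Fix a smooth function
$\chi$ with values in $[0,1]$, equal to $1$ for $t\le1/2$ and to $0$ for
$t\ge1$. For $0<h\le1$ put
\[
z(t)=\chi(t/h)G(t),\qquad S=(d/dt+1)^r(G-z).
\]
Then $S$ is smooth, equals $0$ for $t\le h/2$ and $1$ for $t\ge h$, and
$NS=G-z$. The function $z$ is supported in $[0,h]$, and
$\|z\|_2^2\le h^{2r+1}$. On $(0,h)$ we have
$|G^{(j)}|=O(h^{\max(r-j,0)})$, so Leibniz's rule gives
$|z^{(r+\ell)}|\le a_1h^{-\ell}$ there.

Let $f$ be a pulse train that vanishes for $t<0$ and has the jump $f'_i$ at
the integer $i$. Its smoothing $\tilde f=\sum_if'_iS(\cdot-i)$ satisfies
\begin{equation}\label{eq:smooth}
N\tilde f=Nf-\sum_if'_i\,z(\cdot-i).
\end{equation}
Suppose that $|f|\le1$ and $w_1=\tilde f$. For any plaintext, the derivative
of order $r+\ell$ of $N(p+f)$ is bounded inside the pulses by a constant,
because $N$ is stable. By \eqref{eq:smooth}, the ciphertext then satisfies
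$|c^{(r+\ell)}|\le a_2h^{-\ell}$, with $a_2\ge1$. We choose
$h=(a_2/M)^{1/\ell}$, so that all these ciphertexts are $M$-regular.

\emph{Plaintext and key.} Put
\[
m=\Bigl\lfloor\frac{\sigma^2}{8h^{2r+1}}\Bigr\rfloor
=\Bigl\lfloor\frac{\sigma^2M^\gamma}{8a_2^\gamma}\Bigr\rfloor,\qquad
\Lambda=m\lfloor R/2\rfloor .
\]
If $M_0$ is large enough, then $h\le1$, $m\ge2$, $K\Lambda\le n$ and
\begin{equation}\label{eq:Lambda}
\Lambda\ge R\sigma^2M^\gamma/(48a_2^\gamma).
\end{equation}
Let $p^0$ begin with $K$ segments of length $\Lambda$, each made of $m$
alternating runs of length $\lfloor R/2\rfloor$, and continue with
alternating bits. Let $f_j$ equal $1-2p^0$ on segment $j$ and $0$ elsewhere,
so that adding $f_j$ complements that segment. With independent fair bits
$\nu_j$ and $k_j$, set
\[
p=p^0+\sum_{j=1}^K\nu_jf_j,\qquad w_1=\sum_{j=1}^Kk_j\tilde f_j .
\]
The key is $(k_1,\dots,k_K)$. Since $m\ge2$, at most two of the original runs
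can merge into one, and $p$ has no run longer than $R$.

\emph{The attacker.} By \eqref{eq:smooth},
\[
c=Np^0+\sum_j(\nu_j+k_j)Nf_j-\sum_jk_jz_j,\qquad z_j=Nf_j-N\tilde f_j .
\]
The train $f_j$ has $m+1\le2m$ jumps of size at most $2$. Hence
$\|z_j\|_2^2\le8mh^{2r+1}\le\sigma^2$.

Condition on all the bits other than $\nu_j,k_j$, and on the event
$\nu_j\ne k_j$, which has probability $1/2$. The two remaining cases are
equally likely. Their plaintexts are complementary on segment $j$, and their
ciphertexts differ by $z_j$. The total variation distance between the two
laws of $Y$ is at most $\|z_j\|_2/(\sigma\sqrt{2\pi})<1/2$. So any guess of a
bit of that segment is wrong with conditional probability at least $1/4$.
Summing over the bits gives $E_A\ge K\Lambda/8$, and \eqref{eq:Lambda} yields
the claim.

\emph{The receiver.} The key holder subtracts the contribution of $Nw_1$ from
the samples. On pulse $i$, the remaining signal is $p_i+P(t)e^{-t}$ with
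$\deg P<r$. Its $q=r+1$ samples have the form $p_i+P_1(j)\kappa^j$, where
$\kappa=e^{-1/q}$ and $\deg P_1<r$. The operator $(\mathsf S-\kappa)^r$,
where $\mathsf S$ is the shift in $j$, removes the second term. After
division by $(1-\kappa)^r$, it returns $p_i$ plus Gaussian noise of variance
$a_3\sigma^2$, independently for different pulses.

On each segment the receiver chooses the nearer of the two possible words.
It fails with probability at most $e^{-X}$, where
$X=\Lambda/(8a_3\sigma^2)$. Therefore
\[
E_0\le K\Lambda e^{-X}=8a_3K\sigma^2Xe^{-X}\le8a_3K\sigma^2e^{-X/2}.
\]
By \eqref{eq:Lambda}, this is the stated bound once $M_0$ is large enough.
\end{proof}

For these systems the upper bound of Theorem~\ref{thm:upper} is
$O(RK\sigma^2M^\gamma)$, so the two theorems match. For instance, when
$r=2$ and only $|\dddot c|\le M$ is assumed, one key bit protects at best
$\Theta(R\sigma^2M^5)$ plaintext bits.

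\subsection{Comparison with the legitimate receiver}

When $E_0$ is proportional to $n$, the factor $12R$ in
Theorem~\ref{thm:upper} becomes the main loss. It can be replaced by
$1+\varepsilon$ if the edge measurements are first converted into estimates
of the bits.

Let $b_i=2p_i-1$. Given any plaintext and any $R\ge1$, put $b_i^R=b_i$ if
$i>R$ and $p_{i-R},\dots,p_i$ are not all equal, and put $b_i^R=0$ otherwise.
Let $U_R$ be the number of indices with $b_i^R=0$. If no run is longer than
$R\le n$, then $U_R=R$.

\begin{lemma}\label{lem:labels}
Let $c$ be $M$-regular and $0<\theta\le1/8$. The attacker can compute labels
$\lambda_1,\dots,\lambda_n$, independent of the samples, such that
$|\E\lambda_i-b_i^R|\le\theta$. Moreover, $\zeta=\lambda-\E\lambda$ satisfies
\begin{equation}\label{eq:subgauss}
\E e^{\langle\zeta,\Delta\rangle}\le e^{RT^2\|\Delta\|^2/2}
\qquad(\Delta\in\mathbb R^n),
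\end{equation}
where $T$ depends only on $r,\ell,M,\sigma,R,\theta$.
\end{lemma}

\begin{proof}
Define polynomials by $\Pi(t_1)=t_1$ and
\[
\Pi(t_1,\dots,t_j)=t_1+(1-t_1^2)\,\Pi(t_2,\dots,t_j).
\]
On vectors with entries in $\{0,\pm1\}$, $\Pi$ returns the first nonzero
entry, or $0$ if there is none. Thus $\Pi(s_{i-1},\dots,s_{i-R})=b_i^R$ for
$i>R$. Perturb each entry of such a vector by at most $\eta\le1/8$. The
perturbed entries satisfy $|1-t^2|\le1$, and their squares move by at most
$3\eta$. Each step of the recursion therefore adds at most $4\eta$ to the
error, and $\Pi$ moves by at most $4R\eta$.

Apply Lemma~\ref{lem:edges} with $\eta=\theta/(8R)$. Put $\lambda'_i=0$ for
$i\le R$, and otherwise
\[
\lambda'_i=\sum_{j=1}^Re_{i-j}\prod_{l=1}^{j-1}\bigl(1+V-e_{i-l}^2\bigr).
\]
The factors of each term are independent, and
$\E(1+V-e_l^2)=1-(s_l+\rho_l)^2$. Hence $\E\lambda'_i$ is the value of $\Pi$
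at the perturbed entries, and $|\E\lambda'_i-b_i^R|\le\theta/2$.

Every factor has second moment at most $(2+2V)^2$, so
$\E(\lambda'_i)^2\le R^2(2+2V)^{2R}$. Let $\lambda_i$ be $\lambda'_i$ clipped
to $[-T,T]$, with $T=2R^2(2+2V)^{2R}/\theta$. Clipping changes the mean by at
most $\E(\lambda'_i)^2/T\le\theta/2$.

Labels whose indices are congruent modulo $R$ use disjoint sets of
measurements, so they are independent. H\"older's inequality over the $R$
residue classes, followed by Hoeffding's lemma in each class, gives
\eqref{eq:subgauss}.
\end{proof}

The attacker now outputs the candidate $v^k$ that maximizes
$\langle\lambda,v^k\rangle$.

\begin{theorem}\label{thm:ratio}
Let $0<\varepsilon\le1$ and $\theta=\varepsilon/8$. For every plaintext with
an $M$-regular ciphertext, and every family of at most $2^K$ digital
receivers containing the legitimate one,
\[
E_A\le(1+\varepsilon)E_0+2U_R+CK,
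\]
where $C$ depends only on $r,\ell,M,\sigma,R,\varepsilon$.
\end{theorem}

\begin{proof}
Put $\Delta_k=v^k-v^0$. Its entries lie in $\{0,\pm1\}$, so
\[
\|\Delta_k\|_1=\|\Delta_k\|^2\le\err(v^k)+\err(v^0).
\]
Let $Z=\max_k(\langle\zeta,\Delta_k\rangle-\theta\|\Delta_k\|^2)$. We have
$\err(v)=\sum_ip_i-\langle b,v\rangle$, and the selected key satisfies
$\langle\lambda,\Delta_*\rangle\ge0$. Therefore
\[
\err(v^*)-\err(v^0)\le\langle\lambda-b,\Delta_*\rangle
\le U_R+2\theta\|\Delta_*\|^2+Z .
\]
Condition on the samples and put $\tau=2\theta/(RT^2)$. By
\eqref{eq:subgauss}, $\E e^{\tau Z}\le2^K$, so $\E Z\le K\ln2/\tau$. Hence
\[
(1-2\theta)E_A\le(1+2\theta)E_0+U_R+K\ln2/\tau .
\]
The result follows because $(1+2\theta)/(1-2\theta)\le1+\varepsilon$ and
$1/(1-2\theta)\le2$.
\end{proof}

This locates the key length at which the key begins to matter. Let the
plaintext consist of independent fair bits, so that $\E U_R\le R+n2^{-R}$,
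and keep $M$, $\sigma$ and $q$ fixed. If $K=o(n)$, then
\[
\limsup_{n\to\infty}\frac{E_A-E_0}{n}\le\varepsilon+2^{1-R},
\]
and the attacker can make the right side as small as desired.

With $K=n$ this conclusion can fail. In the proof of
Theorem~\ref{thm:lower}, take $p^0=0$ and segments of one bit. The plaintext
is then uniform, and $\|z_j\|_2^2\le2h^{2r+1}\le\sigma^2$ for large $M$. Every
attack has error rate at least $1/8$. The key holder has error rate at most
$e^{-1/(8a_3\sigma^2)}$, which is small when $\sigma$ is small.

\subsection{An attack in polynomial time}

The two preceding attacks run through all the keys. When the oscillator is
polynomial and the generators are sums of sinusoids, a linear program can
take the place of this search.

Fix integers $L,d$ and a number $B$. Let $y^{(i)}$ be the vector of samples
of the pulses $i-L,\dots,i+L$, padded with zeros outside the message. Let
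$\mathcal G$ be the class of scores
\[
g_i=\sum_j\alpha_j\,m_j(y^{(i)})\,\varphi_j(i),\qquad \sum_j|\alpha_j|\le B .
\]
Here each $m_j$ is a monomial of degree at most $d$, and $\varphi_j(i)$ is
$\cos\omega_ji$ or $\sin\omega_ji$. The number of terms and the frequencies
are arbitrary. A receiver decides $p_i=1$ when $g_i>0$. Its error rate is at
most its hinge loss
\[
H(g)=\frac1n\sum_i\E\,(1-b_ig_i)_+ ,
\]
to which only the scores that miss the margin $b_ig_i\ge1$ contribute.

This class contains the discretized inverse of \eqref{eq:duffing}, for any
sinusoidal $w_1$ and $w_2$. To see this, put $t_j=(j-\frac12)/q$,
$x_j=y_j-w_2(t_j)$ and
\[
\hat p_j=q^2(x_{j+1}-2x_j+x_{j-1})+\tfrac12\delta q(x_{j+1}-x_{j-1})
-\alpha x_j+\beta x_j^3-w_1(t_j).
\]
Let $g_i$ be an average of $4\hat p_j-2$ over the interior cells of pulse
$i$. Products of sinusoids expand into sinusoids, so $g\in\mathcal G$ with
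$d=3$. The bound $B$ depends only on $q$, on $\alpha,\beta,\delta$ and on the
sums of the amplitudes of the generators. Without noise,
$\hat p_j=p_i+O(1/q)$ in those cells. Hence, for a large fixed $q$, $H(g)$
tends to $0$ with $\sigma$.

\begin{theorem}\label{thm:lp}
Let $c$ be $M$-regular with $|c|\le M$, and let the plaintext have no run
longer than $R<n$. For every $\varepsilon>0$, one linear program of size
polynomial in $n$ gives an attack with
\[
\frac{E_A}n\le\inf_{g\in\mathcal G}H(g)+\varepsilon+C\sqrt{\frac{\ln n}n}.
\]
Neither $C$ nor the size of the program depends on the number of secret
sinusoids or on the precision of the key, once
$r,\ell,M,\sigma,R,q,L,d,B,\varepsilon$ are fixed.
\end{theorem}

\begin{proof}
Let $Z_i$ be the largest absolute value of a monomial of degree at most $d$
at $y^{(i)}$. The samples are Gaussian with bounded means and variances, so
$\E Z_i^2\le\mu^2$ for some $\mu=\mu(M,\sigma,q,L,d)$. Compute the labels with
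$\theta=\min\{1/8,\,\varepsilon/(1+B\mu)\}$. All sums below run over
$R<i\le n$, where $b_i^R=b_i$.

Let $\mathcal D$ consist of the vectors $(m(y^{(i)})\varphi(i))_{i>R}$, where
$m$ is such a monomial and the frequency of $\varphi$ is a multiple of
$2\pi/n^2$. Then $|\mathcal D|=O(n^2)$. The attacker finds a vector $\hat g$
that maximizes
\[
\sum_i\bigl[\lambda_ig_i-(1+\theta)(|g_i|-1)_+\bigr]
\]
over the combinations of elements of $\mathcal D$ whose coefficients have
$\ell_1$ norm at most $B$. This is a linear program. Bit $i$ is set to $1$
with probability $(1+\clip\hat g_i)/2$, where $\clip$ is the projection onto
$[-1,1]$. The first $R$ bits are guessed.

For every real $t$, the bound $|\E\lambda_i-b_i|\le\theta$ implies
\[
1-2(1-b_it)_+-2\theta|t|\;\le\;t\,\E\lambda_i-(1+\theta)(|t|-1)_+
\;\le\;b_i\clip t+\theta .
\]
For the left inequality, check that $b_it-(|t|-1)_+\ge1-2(1-b_it)_+$ in the
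three cases $b_it\ge1$, $|t|\le1$ and $b_it\le-1$. For the right one, use
$|\E\lambda_i|\le1+\theta$.

Given $g\in\mathcal G$, round its frequencies to the grid. The result
$g^\circ$ is feasible, with $|g_i^\circ-g_i|\le\pi BZ_i/n$ and
$|g_i^\circ|\le BZ_i$. Comparing the objective at $\hat g$ and at $g^\circ$,
we obtain
\[
\sum_i\frac{1-b_i\clip\hat g_i}2\le
\sum_i\Bigl[(1-b_ig_i^\circ)_++\frac\theta2+\theta BZ_i\Bigr]
+B\max_{f\in\mathcal D}|\langle\zeta,f\rangle| .
\]
The left side is the conditional expected number of errors after the first
$R$ bits. Given the samples, \eqref{eq:subgauss} bounds the expectation of
the maximum by $T\bigl(2R\ln(2|\mathcal D|)\sum_iZ_i^2\bigr)^{1/2}$. Taking
expectations,
\[
\frac{E_A}n\le H(g)+\theta\bigl(\tfrac12+B\mu\bigr)
+B\mu T\sqrt{\frac{2R\ln(2|\mathcal D|)}n}+\frac{R+\pi B\mu}n ,
\]
which proves the theorem.
\end{proof}

\subsection{Limits of the analysis}

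The results under noise assume that the pulse boundaries and the channel gain
are known, and that the legitimate receiver works on integrate-and-dump
samples. They do not cover a channel that suppresses all high frequencies,
since it would destroy \eqref{eq:jump}.

Theorems~\ref{thm:upper} and~\ref{thm:ratio} bound the protection given by
the key, but their attacks cost $2^K$ runs of the receiver.
Theorem~\ref{thm:lp} avoids this cost, but it compares the attacker with the
hinge loss of the receiver rather than with its error rate. The constants in
Theorems~\ref{thm:ratio} and~\ref{thm:lp} are exponential in $R$, so those
two results concern long messages. Theorem~\ref{thm:lower} shows optimality
over the class \eqref{eq:system}, and a particular system such as
\eqref{eq:duffing} may be weaker still. No simulations were carried out.

\section{Conclusion}

The weakness of this cryptosystem lies in adding pulses to the input of a
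smooth oscillator, and changing the oscillator or the smooth generators does
not remove it. Without noise, four samples per bit replace the 114 trial
receivers of \cite{AHMM} and break every smooth second-order version of the
system. With noise, a key of $K$ bits protects at best
$\Theta(RK\sigma^2M^{(2r+1)/\ell})$ bits of a message that its owner decrypts
reliably. For a random plaintext, a lasting advantage in error rate over an
unbounded attacker requires a key whose length is proportional to that of
the message.

\end{document}
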